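\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\zq}{0_{\mathsf q}}
\newcommand{\pq}{+_{\mathsf q}}
\newcommand{\R}{\mathbb R}

\title{A Short Proof of Parallel Transport\\ in Tangent Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett and Cruttwell proved that, in a tangent category with a curve object,
every connection has a parallel transport. This note obtains existence and
uniqueness together from one comparison of two tangent vectors. A short
supplement covers the later notion of linear completeness, and with it the
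case of smooth manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

A connection on a vector bundle tells us how to carry a vector along a curve
in the base. This operation, parallel transport, is the source of geodesics
and of holonomy. On a smooth manifold one constructs it by solving a linear
differential equation.

Tangent categories \cite{rosicky,tangent} retain just the formal properties of
the tangent bundle functor. Cockett and Cruttwell \cite{connections} defined
connections in this setting, and introduced \emph{curve objects} to stand in
for the ability to solve differential equations. The culminating theorem of
their paper \cite[Theorem 5.20]{connections} says that a curve in the base has
exactly one parallel lift through each point above its starting point. Our goal
is a simpler proof of that theorem. As far as we know, the original argument is
still the standard one: Cockett, Cruttwell and Lemay reuse it in
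\cite[Remark 5.4]{equations}, and Cruttwell and Lanfranchi refer to it when they
discuss parallel transport for Ehresmann connections
\cite[Section 6.3]{ehresmann}.

That argument builds a vector field $F$ on the pullback of the bundle
$q:E\to M$ along the curve. It gives the pullback the structure of a
differential bundle and calculates that $F$ is linear. It then checks that the
solution of $F$ is parallel. For uniqueness it makes a separate calculation,
with both additions on $T(E)$, to show that every parallel lift solves $F$.

We keep $F$, and replace the rest by two observations. The first is that a
tangent vector of $E$ is determined by its images under $p$, $T(q)$ and the
vertical connection $K$. The differential equation for a lift therefore has
three components. Two of them hold for every lift, and the third says that the
lift is parallel. This gives existence and uniqueness at once, with no
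arithmetic in $T(E)$ (Proposition \ref{propSolutions}). The second observation
is that a curve object, as defined in \cite{connections}, solves \emph{every}
dynamical system (Lemma \ref{lemmaInitial}). So the theorem needs neither the
linearity of $F$ nor a bundle structure on the pullback, which would call for
more limits than its statement provides.

The second observation also shows that the original definition is too strong
for smooth manifolds. The definition was later modified, following Burke and
MacAdam \cite[Remark 5.4]{equations}. We therefore treat the modified notion as
well (Theorem \ref{thmWeak}). The comparison of tangent vectors is unchanged,
and only a brief check of linearity has to be added.

Several ingredients are due to others. Pulling back to the curve and
integrating a horizontal vector field is classical; see
\cite[Section 9]{kms}. The formula for $F$, and the use of preinitiality to see
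that its solution lies over the identity, come from \cite{connections}. The
description of a tangent vector by three components goes back to Dombrowski
\cite{dombrowski}. In tangent categories it is
\cite[Proposition 5.8]{connections}, and Lucyshyn-Wright \cite{rory} made it a
definition of connection. It is used to test equations in both
\cite{connections} and \cite{equations}. We need only its easy half, which we
prove in one line.

Section \ref{secConn} recalls connections and section \ref{secCurve} recalls
curve objects, each with one lemma. Section \ref{secTransport} proves the
theorem and its variant.

\medskip
Our notation is as follows.
\begin{itemize}
\item We work in a Cartesian tangent category \cite{tangent}, with functor $T$
and natural transformations $p,0,+,\ell,c$, whose subscripts are usually
dropped. Negatives are not assumed.
\item The composite $fg$ means first $f$, then $g$.
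\item A map into a pullback with components $f$ and $g$ is written $\<f,g\>$,
and $f\times g$ stands for $\<\pi_0f,\pi_1g\>$. When $T$ preserves a pullback,
we use the same notation for maps into its image.
\end{itemize}

\section{Connections}\label{secConn}

This section sets out the definitions of \cite{connections} as equations, and
records the one consequence of them that we need.

\subsection{Definitions}

\begin{definition}
A \textbf{differential bundle} $\mathsf q$ is an additive bundle
$(q:E\to M,\pq,\zq)$ with a \textbf{lift} $\lambda:E\to T(E)$, subject to these
conditions:
\begin{itemize}
\item fibre products over $M$ of finitely many copies of $E$ and $T(M)$ exist,
and every $T^n$ preserves them;
\item $(\lambda,0_M)$ and $(\lambda,\zq)$ are additive bundle morphisms from
$q$ to $T(q)$ and to $p_E$ respectively;
\item $\mu:=(\lambda\times 0)T(\pq):E\times_ME\to T(E)$ exhibits its domain as
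the pullback of $T(q)$ along $0_M$;
\item $\lambda\ell=\lambda T(\lambda)$.
\end{itemize}
\end{definition}

\begin{example}\label{exTrivial}
For any object $X$, the identity $1_X$ is a differential bundle with lift $0_X$
\cite{bundles}. Indeed, the fibre products are those of $T(X)$ with itself, and
additivity reduces to $0p=1$ and $0+0=0$. The square for $\mu=0$ has identities
on two opposite sides, so it is a pullback. Finally, $0\ell=0T(0)$ is a tangent
category axiom.
\end{example}

\begin{definition}\label{defnConn}
A \textbf{connection} on $\mathsf q$ is a pair of maps $K:T(E)\to E$ and
$H:T(M)\times_ME\to T(E)$ such that:
\begin{enumerate}[(a)]
\item $HT(q)=\pi_0$ and $Hp=\pi_1$;
\item $HK=\pi_1q\zq$;
\item $Kq=pq$ and $\<K,p\>\mu+\<T(q),p\>H=1_{T(E)}$;
\item $HT(\lambda)c=(0\times\lambda)T(H)$;
\item $H\ell=(\ell\times0)T(H)$, $\lambda K=1$, and
$K\lambda=\ell T(K)=T(\lambda)cT(K)$.
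\end{enumerate}
\end{definition}

We shall never use (e), and (d) is used only in section \ref{secLinear}.

\subsection{A basic property of connections}

\begin{lemma}\label{lemmaMonic}
If $(K,H)$ is a connection on $\mathsf q$, then a map $v:X\to T(E)$ is
determined by $vp$, $vT(q)$ and $vK$.
\end{lemma}
\begin{proof}
By (c), $v=\<vK,vp\>\mu+\<vT(q),vp\>H$.
\end{proof}

\section{Curve objects}\label{secCurve}

We turn next to differential equations, again with the definitions of
\cite{connections}.

\subsection{Definitions}

\begin{definition}
A \textbf{dynamical system} $(X,x_0,x_1)$ is an object $X$ with a point
$x_0:1\to X$ and a vector field $x_1:X\to T(X)$, so that $x_1p=1$. A
\textbf{morphism} to $(Y,y_0,y_1)$ is a map $f:X\to Y$ with $x_0f=y_0$ and
$x_1T(f)=fy_1$. A system is \textbf{preinitial} if it has at most one morphism
to each system.
\end{definition}

Given a system $(C,c_0,c_1)$ and a map $f:C\to X$, write $\dot f:=c_1T(f)$ for
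the velocity of $f$. Naturality of $p$ gives $\dot fp=f$, and the velocity of
$fg$ is $\dot fT(g)$. A \textbf{solution} of $(X,x_0,x_1)$ is a morphism from
$(C,c_0,c_1)$, that is, a map $\beta:C\to X$ with
\[ c_0\beta=x_0 \quad\mbox{and}\quad \dot\beta=\beta x_1. \]

\begin{definition}\label{defnCurve}
A system $(X,x_0,x_1)$ is \textbf{linear} if, for some differential bundle
$m:X\to B$ with lift $\lambda_X$ and some $b:B\to T(B)$,
\[ x_1T(m)=mb \quad\mbox{and}\quad x_1T(\lambda_X)c=\lambda_XT(x_1). \]
A \textbf{curve object} is a preinitial system $(C,c_0,c_1)$ for which every
linear system has a solution \cite[Definition 5.19]{connections}.
\end{definition}

\subsection{A basic property of curve objects}

\begin{lemma}\label{lemmaInitial}
For a curve object, every dynamical system has exactly one solution.
\end{lemma}
\begin{proof}
Every system $(X,x_0,x_1)$ is linear: take the bundle of Example
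\ref{exTrivial} and $b=x_1$, and note that $x_1T(0)c=x_10=0T(x_1)$. So a
solution exists, and it is unique by preinitiality.
\end{proof}

\section{Parallel transport}\label{secTransport}

Throughout this section we fix:
\begin{itemize}
\item a preinitial dynamical system $(C,c_0,c_1)$;
\item a differential bundle $\mathsf q$ with a connection $(K,H)$;
\item a map $\gamma:C\to M$ such that the pullback $P=C\times_ME$ exists and is
preserved by $T$;
\item a point $e_0:1\to E$ with $e_0q=c_0\gamma$.
\end{itemize}
The projections of $P$ are written $t:P\to C$ and $e:P\to E$, so
$t\gamma=eq$.

\begin{definition}
A \textbf{parallel lift} of $\gamma$ from $e_0$ is a map $s:C\to E$ such that
\[ \mbox{(i) } c_0s=e_0, \qquad \mbox{(ii) } sq=\gamma, \qquad
   \mbox{(iii) } \dot sK=\gamma\zq. \]
\end{definition}

The left side of (iii) is the covariant derivative denoted $\nabla_K(c_1,s)$ in
\cite{connections}.

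\subsection{Existence and uniqueness}

Since $t\dot\gamma p=t\gamma=eq$, we may form
$h:=\<t\dot\gamma,e\>H:P\to T(E)$. By (a) and (b),
\begin{equation}\label{eqnH}
hp=e,\qquad hT(q)=t\dot\gamma,\qquad hK=t\gamma\zq.
\end{equation}
The middle equation reads $hT(q)=(tc_1)T(\gamma)$. As $T(P)$ is a pullback,
there is a unique $F:P\to T(P)$ with
\begin{equation}\label{eqnF}
FT(t)=tc_1,\qquad FT(e)=h.
\end{equation}
It is a vector field, because $Fpt=FT(t)p=t$ and $Fpe=FT(e)p=e$.

\begin{proposition}\label{propSolutions}
The solutions of $(P,\<c_0,e_0\>,F)$ are exactly the maps $\<1,s\>$ where $s$
is a parallel lift of $\gamma$ from $e_0$.
\end{proposition}
\begin{proof}
By (\ref{eqnF}), $t$ is a morphism from this system to $(C,c_0,c_1)$. So any
solution $\beta$ has $\beta t=1$ by preinitiality, and is therefore of the form
$\<1,s\>$ with $s$ satisfying (ii).

Now let $\beta=\<1,s\>$ be any map of this form. The initial condition
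$c_0\beta=\<c_0,e_0\>$ is (i). The two sides of $\dot\beta=\beta F$ both give
$c_1$ when followed by $T(t)$, so the equation is equivalent to its
$T(e)$-component, $\dot s=\beta h$. Using (\ref{eqnH}), follow each side of
this by $p$, $T(q)$ and $K$:
\[
\begin{array}{c|ccc}
        & p & T(q)       & K \\ \hline
\dot s  & s & \dot\gamma & \dot sK \\
\beta h & s & \dot\gamma & \gamma\zq
\end{array}
\]
By Lemma \ref{lemmaMonic}, $\dot s=\beta h$ if and only if the last column
agrees, and this is (iii).
\end{proof}

We now have \cite[Theorem 5.20]{connections}, under exactly its original
hypotheses.

\begin{theorem}[Parallel transport]\label{thmMain}
If $(C,c_0,c_1)$ is a curve object, then $\gamma$ has exactly one parallel lift
from $e_0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemmaInitial}, the system in Proposition \ref{propSolutions} has
exactly one solution.
\end{proof}

\subsection{Linear completeness}\label{secLinear}

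In smooth manifolds one would like $C$ to be an open interval around $0$, with
$c_0=0$ and $c_1$ the unit vector field. However, for $r>0$ in $C$, the system
$y'=y^2$, $y(0)=1/r$ blows up at time $r$. By Lemma \ref{lemmaInitial}, such an
interval is never a curve object. The remedy, due to Burke and MacAdam, is to
ask for solutions of a linear system only when the system on its base can be
solved. We need just the case in which that base is $C$ itself.

\begin{definition}
A preinitial system $(C,c_0,c_1)$ is a \textbf{weak curve object} if every
system $(X,x_0,x_1)$ which is linear with $B=C$, $b=c_1$ and $x_0m=c_0$ has a
solution.
\end{definition}

\begin{example}~
\begin{enumerate}[(i)]
\item Every curve object is a weak curve object.
\item So is every linearly complete curve object in the sense of
\cite[Definition 5.1]{equations}. Such an object is preinitial, its vector field
$c_1$ is complete, and every linear vector field over a complete one is
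complete.
\item In smooth manifolds, so is every open interval around $0$. Preinitiality
is the uniqueness of integral curves. Differential bundles are vector bundles
\cite{macadam}, and these are trivial over an interval. A vector field over
$c_1$ is then an equation $y'=f(u,y)$, and linearity says that
$f(u,y)=D_yf(u,0)\,y$. A linear equation has solutions on the whole interval.
\end{enumerate}
\end{example}

To apply this definition, $P$ must be a differential bundle. We say that the
\textbf{pullback bundle exists} if every $T^n$ preserves the pullback $P$, and
$t$ is a differential bundle with the lift $\lambda_P$ given by
\begin{equation}\label{eqnLift}
\lambda_PT(t)=t0,\qquad \lambda_PT(e)=e\lambda.
\end{equation}
This is the bundle $\gamma^*(\mathsf q)$ on which the argument of
\cite{connections,equations} relies. It always exists for smooth manifolds.

\begin{theorem}\label{thmWeak}
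If $(C,c_0,c_1)$ is a weak curve object and the pullback bundle exists, then
$\gamma$ has exactly one parallel lift from $e_0$.
\end{theorem}
\begin{proof}
We know that $t$ is a morphism of systems. So by Proposition
\ref{propSolutions} and preinitiality, it is enough to show that
$FT(\lambda_P)c=\lambda_PT(F)$. We test this against the projections of
$T^2(P)$, using (\ref{eqnF}), (\ref{eqnLift}) and the naturality of $c$ and
$0$. For $T^2(t)$,
\[ FT(\lambda_P)cT^2(t)=tc_1T(0)c=tc_10=t0T(c_1)=\lambda_PT(F)T^2(t). \]
For $T^2(e)$,
\begin{eqnarray*}
FT(\lambda_P)cT^2(e) & = & hT(\lambda)c \\
& = & \<t\dot\gamma0,e\lambda\>T(H) \quad\mbox{(by (d))} \\
& = & \lambda_PT(h) \quad\mbox{(since $t\dot\gamma0=\lambda_PT(t\dot\gamma)$
      and $e\lambda=\lambda_PT(e)$)} \\
& = & \lambda_PT(F)T^2(e),
\end{eqnarray*}
which completes the proof.
\end{proof}

\end{document}
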